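\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\eg}{eg}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{5-choosability of graphs with locally few crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Keywords:} List colouring; Choosability; Crossing number; Locally planar graph; Shallow minor

\begin{abstract}
We show that a graph with no $K_t$ minor is $5$-choosable as soon as its subgraphs on $O(\log t)$ vertices have no $K_5$ minor, or have crossing number at most two. The logarithm is best possible. In any class of subexponential expansion, it is enough to inspect subgraphs of bounded order.
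\end{abstract}

\section{Introduction}

We write $\cro(G)$ for the crossing number of a graph $G$, and $\eg(G)$ for its Euler genus. A new edge can always be drawn on a new handle, so adding an edge raises the Euler genus by at most $2$. In particular, $\eg(G)\le 2\cro(G)$.

A \emph{$k$-list assignment} $L$ gives every vertex $v$ a set $L(v)$ of at least $k$ colours, and an \emph{$L$-colouring} is a proper colouring in which each vertex takes its colour from its own list. A graph is \emph{$k$-choosable} if it has an $L$-colouring for all $k$-list assignments $L$. The least such $k$ is denoted by $\ch(G)$.

Thomassen~\cite{Tho94} proved that planar graphs are $5$-choosable, and \v{S}krekovski~\cite{Skr} extended this to graphs with no $K_5$ minor. The hypothesis of planarity has since been weakened in three further directions.

The first one is to allow crossings. Let $f(k)$ and $g(k)$ be the largest values of $\chi(G)$ and $\ch(G)$ when $\cro(G)\le k$. Campos and Havet~\cite{CaHa}, and independently Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS}, showed that $g(2)=5$. It is also shown in~\cite{CaHa} that a planar graph plus one edge is $5$-choosable. Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM} allowed any number of crossings, provided that they are pairwise at distance at least $15$.

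The second one is to allow a surface. Extending a theorem of Thomassen~\cite{Tho93} to lists, DeVos, Kawarabayashi and Mohar~\cite{DKM} proved that a graph embedded in a surface of Euler genus $\gamma$ is $5$-choosable if all its non-contractible cycles are long enough. Postle and Thomas~\cite{PoTh} showed that length of order $\log\gamma$ suffices.

The third one is to drop the embedding. Moore, Postle and Turner~\cite{MPT} proved that a graph on $n$ vertices is $5$-choosable if its balls of radius $O(\log n)$ have no $K_5$ minor. Here the graph is arbitrary, but the radius grows with $n$, and a single ball may be the whole graph.

Each of these results says that a graph which looks planar, or almost planar, at some scale is $5$-choosable. In this paper, we show that the scale is governed by the density of the shallow minors alone. The \emph{density} of a graph $H$ is $|E(H)|/|V(H)|$. A \emph{depth-$\rho$ minor} of $G$ is obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $\rho$. The largest density of such a minor is denoted by $\nabla_\rho(G)$. For positive integers $C$ and $r$, we say that $G$ is \emph{$(C,r)$-thin} if
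\[
\nabla_{Cr}(G)<2^r .
\]
Our main result (Theorem~\ref{main}) is that, for an absolute constant $C$ and all $r$, \emph{every $(C,r)$-thin graph whose subgraphs on at most $Cr$ vertices have no $K_5$ minor is $5$-choosable}. We also prove that $f$ and $g$ are local (Corollary~\ref{cross}): for $k\ge1$ and $C$ depending on $k$, \emph{every $(C,r)$-thin graph $G$ whose connected subgraphs on at most $Cr$ vertices have crossing number at most $k$ satisfies $\chi(G)\le f(k)$ and $\ch(G)\le g(k)$.}

If $G$ has no $K_t$ minor, then one may take $r=O(\log t)$. With $t=n+1$, this strengthens the above theorem of~\cite{MPT}, since balls of logarithmic radius are replaced by subgraphs of logarithmic order. It also extends the theorems of~\cite{DKM,PoTh} from surfaces to all proper minor-closed classes, with the optimal logarithmic bound, because a subgraph whose cycles are all contractible is planar.

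A class has \emph{subexponential expansion} if $\nabla_\rho(G)\le 2^{o(\rho)}$ uniformly over its members. In such a class one may take $r$ constant. Examples are the subgraph-closed classes with strongly sublinear separators~\cite{DvNo} and the graphs drawn with a bounded number of crossings per edge (see~\cite{Woo}). Thus the theorem of~\cite{DLM} follows too, with a much worse constant. The results fail for exponential expansion.

The proofs rest on a theorem of Postle and Thomas, by which a critical graph has Euler genus linear in its order. The work is to show that this cannot happen under our hypotheses. In Section~\ref{sec:thin}, we prove that a thin graph whose small subgraphs lie in a minor-closed class can be cut into members of that class by deleting few edges. For graphs with a fixed excluded minor, and without the logarithmic bound, this follows from the work of Esperet and Norin~\cite{EsNo}. The colouring results are deduced in Sections~\ref{sec:cross} and~\ref{sec:main}. Our constants are very large, and we do not settle whether graphs with pairwise independent crossings are $5$-choosable.

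\section{Thin graphs}\label{sec:thin}

\subsection{Preliminaries}

Graphs are simple, and they are finite except in the proof of Lemma~\ref{chain}. Subgraphs of $(C,r)$-thin graphs are $(C,r)$-thin. We use the following standard facts.
\begin{itemize}
\item[-] A graph of density at least $d$ has a subgraph of minimum degree at least $d$.
\item[-] If all subgraphs of $G$ have density at most $d$, then $V(G)$ has an ordering in which every vertex has at most $2d$ later neighbours.
\item[-] A depth-$b$ minor of a depth-$a$ minor of $G$ is a depth-$(2ab+a+b)$ minor of $G$.
\end{itemize}

We also need a theorem on small subdivisions, which we state in a slightly weakened form.

\begin{theorem}[Kostochka and Pyber~\cite{KoPy}]\label{KP}
Let $0<\eps<1$. Every graph with $N$ vertices and at least $4^{h^2}N^{1+\eps}$ edges contains a subdivision of $K_h$ with at most $7h^3/\eps$ vertices.
\end{theorem}

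\subsection{Dense graphs}

A graph of minimum degree three and large girth has a minor whose density is exponential in the girth~\cite{DiRe,KuOs}. We first show that, when the density is a large constant, short cycles may be replaced by small subdivisions of $K_h$.

\begin{lemma}\label{dense}
For every $h\ge3$, there are integers $d$ and $C$ such that the following holds for every integer $r\ge1$. If $G$ has density at least $d$, then $G$ contains a subdivision of $K_h$ with at most $Cr$ edges, or $\nabla_{14r}(G)\ge 2^r$.
\end{lemma}

\begin{proof}
Take $C=1000h^3$, and take $d$ large enough in terms of $h$ for the estimates below. Suppose for a contradiction that neither conclusion holds.

Let $D_\ell$ be the largest density of a graph $H$ such that $G$ contains a subdivision of $H$ in which every edge becomes a path of length at most $\ell$. Such a graph is a depth-$\ell$ minor of $G$, and $D_1\ge d$. If $D_{2\ell}\ge D_\ell^2$ for all powers of two $\ell<r$, then the least power of two $\ell\ge r$ satisfies $\nabla_{2r}(G)\ge D_\ell\ge d^\ell\ge 2^r$, a contradiction. So there is a least power of two $\ell<r$ with $D_{2\ell}<D_\ell^2$. Set $D=D_\ell$ and $s=\lceil r/\ell\rceil$. Then
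\[
D\ge d^\ell,\qquad D_{2\ell}<D^2,\qquad r\le \ell s\le 2r .
\]
Let $H$ be a graph attaining $D_\ell$, and let $n=|V(H)|$. Then $H$ has $Dn$ edges, and all its subgraphs have density at most $D$. Moreover, $H$ contains no subdivision of $K_h$ with at most $500h^3s$ edges, since this would give one in $G$ with at most $Cr$ edges.

\begin{claim}\label{c1}
$H$ has a spanning subgraph $H_1$ with at least $Dn/2$ edges and maximum degree at most $\Delta=D^{2h+3}$.
\end{claim}
\begin{proof}
We follow a counting argument of Ossona de Mendez, Oum and Wood~\cite{OOW}. Let $B$ be the set of vertices of degree greater than $\Delta$, so that $|B|\le 2Dn/\Delta$. Let $A$ be the set of vertices outside $B$ with at least $h$ neighbours in $B$. Start with the edgeless graph $J$ on $B$, and consider the vertices of $A$ in turn. If the current vertex has two neighbours in $B$ which are not yet adjacent in $J$, then join one such pair in $J$.

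All subgraphs of $J$ have density at most $D_{2\ell}<D^2$. Hence $J$ has at most $D^2|B|$ edges and at most $(2D^2)^{h-1}|B|$ cliques of order $h$. A vertex of $A$ which created no edge is adjacent to all the vertices of such a clique. Any $h$ vertices have fewer than $h^2$ common neighbours in $H$, for otherwise $H$ contains a subdivision of $K_h$ with $h(h-1)$ edges. Therefore
\[
|A\cup B|\le \bigl(1+D^2+h^2(2D^2)^{h-1}\bigr)|B|\le D^{2h}|B| .
\]
So $A\cup B$ spans at most $D^{2h+1}|B|\le n$ edges of $H$. At most $hn$ other edges are incident with $B$. Deleting all edges incident with $B$ leaves at least $(D-h-1)n\ge Dn/2$ edges.
\end{proof}

\begin{claim}\label{c2}
$H$ has a subgraph $H_2$ of density at least $D^{0.9}/4$ and maximum degree at most $5D$.
\end{claim}
\begin{proof}
Orient $H_1$ with out-degrees at most $2D$. A random partition shows that there is a partition $(X,Y)$ of $V(H)$ with at least $Dn/8$ edges directed from $X$ to $Y$. Keep only these edges, and sort the non-isolated vertices of $Y$ into at most $1+\log_2\Delta$ classes, the degrees in each class lying in an interval $[x,2x)$. Some class $Y'$ is incident with
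\[
m\ge \frac{Dn}{8(1+\log_2\Delta)}\ge D^{0.9}n
\]
edges. Let $[x,2x)$ be its interval. If $x\le D$, then the bipartite graph on $X\cup Y'$ is as required.

Assume now that $x>D$, and set $q=D/x$. Keep $Y'$, keep each vertex of $X$ independently with probability $q$, and then delete all edges at vertices of $Y'$ whose degree still exceeds $5D$. Consider an edge $uy$ with $y\in Y'$. The expected number of kept neighbours of $y$ other than $u$ is less than $2D$. By Markov's inequality, this number exceeds $5D-1$ with probability at most $1/2$. Thus the expected number of remaining edges is at least $qm/2$. Since $|Y'|\le m/x=qm/D$, the expected number of vertices is at most $q(n+m/D)\le 2qm/D^{0.9}$. Hence some outcome has density at least $D^{0.9}/4$.
\end{proof}

\begin{claim}\label{c3}
$H$ has a subgraph $H_3$ of girth greater than $10s$ and minimum degree at least $D^{0.05}+1$.
\end{claim}
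\begin{proof}
Let $v$ be a vertex of $H_2$, and let $W$ be the subgraph of $H_2$ induced by the vertices at distance at most $5s$ from $v$. It has at most $(5D)^{5s+1}\le D^{15s}$ vertices. Suppose that a subgraph of $W$, with $N$ vertices say, has density at least $D^{1/2}/2$. We have
\[
D^{1/2}/2\ge 4^{h^2}D^{1/4}\ge 4^{h^2}N^{1/(60s)} .
\]
So Theorem~\ref{KP} gives a subdivision of $K_h$ with at most $420h^3s$ vertices, and thus with at most $500h^3s$ edges. This is impossible. Hence $W$ has an orientation with out-degrees at most $D^{1/2}$.

The adjacency matrix of $W$ is therefore $M+M^{T}$, where $M$ is a $0$--$1$ matrix with row sums at most $D^{1/2}$ and column sums at most $5D$. By the Cauchy--Schwarz inequality, $M$ has operator norm at most $(5D^{3/2})^{1/2}$, so $M+M^{T}$ has norm at most $5D^{3/4}$. A cycle of length $i\le 10s$ through $v$ is a closed walk in $W$. So there are at most $(5D^{3/4})^i$ such cycles.

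Keep each edge of $H_2$ independently with probability $D^{-0.8}$. The expected number of remaining cycles of length at most $10s$ is at most $|V(H_2)|\sum_{i\ge3}(5D^{-0.05})^i\le |V(H_2)|$. Delete an edge from each of them. For some outcome, the result has density at least $D^{0.1}/4-1\ge D^{0.05}+1$, and so it contains the required subgraph.
\end{proof}

We conclude as in~\cite{DiRe}. Let $Z$ be a maximal set of vertices pairwise at distance greater than $2s$ in $H_3$. A breadth-first search from $Z$ partitions $V(H_3)$ into trees of radius at most $2s$, one for each $z\in Z$. The tree of $z$ contains all vertices at distance at most $s$ from $z$, so it has at least $D^{0.05s}$ vertices. As the girth exceeds $8s+2$, the trees are induced and any two of them are joined by at most one edge. As the minimum degree is at least $3$, the number of edges leaving a tree is at least its order.

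Contracting the trees thus gives a depth-$2s$ minor of $H$ of density at least
\[
\tfrac12 D^{0.05s}\ge \tfrac12 d^{\,0.05\ell s}\ge \tfrac12 d^{\,0.05r}\ge 2^r .
\]
As a minor of $G$, it has depth at most $4\ell s+\ell+2s\le 14r$, a contradiction.
\end{proof}

\subsection{Chains and long paths}

We now show that if the minors of $G$ are sparse up to a large constant depth, then few edges meet all the long paths of $G$. We start by cutting $G$ into parts of bounded radius, using the star contraction method of Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW}.

\begin{lemma}\label{radius}
For every integer $d\ge1$ and every $\eta>0$, there is a positive integer $R$ with the following property. If $\nabla_R(G)\le d$, then $V(G)$ can be partitioned into sets inducing connected subgraphs of radius at most $R$, so that at most $\eta|E(G)|$ edges join different sets.
\end{lemma}

\begin{proof}
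Choose $j$ with $(1-\frac1{4d})^j\le\eta$, and set $R=3^j$. Consider a partition into connected parts of radius at most $a\le R$. Contract the parts, and weight each edge of the resulting graph by the number of edges of $G$ that it represents. All subgraphs of this graph have density at most $d$. So it is a union of $2d$ forests, and hence of $4d$ star forests. One of these carries at least a fraction $\frac1{4d}$ of the total weight. Merge the parts in each of its stars. The new parts have radius at most $3a+1$, and the number of edges between parts is multiplied by at most $1-\frac1{4d}$. It suffices to do this $j$ times, starting from the partition into single vertices.
\end{proof}

We shall apply Lemma~\ref{radius} repeatedly, with smaller and smaller values of $\eta$, and set aside a few vertices of each part between two applications. These vertices are chosen as in the splitter game of Grohe, Kreutzer and Siebertz~\cite{GKS}, but the radius changes from one round to the next, as in Dvo\v{r}\'ak's Baker game~\cite{Dvo}. The next lemma will guarantee that the process stops.

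Fix a sequence $R_1,R_2,\dots$ of positive integers. A \emph{chain of length $k$} consists of vertices $v_1,\dots,v_k$ and paths $P_{ij}$, for $1\le i\le j\le k$, such that
\begin{itemize}
\item[-] $P_{ij}$ joins $v_i$ to $v_j$ and has length at most $R_i$, and
\item[-] $P_{ij}$ and $P_{i'j'}$ are disjoint whenever $j<i'$.
\end{itemize}
The path $P_{ii}$ is the single vertex $v_i$, so the vertices $v_i$ are distinct. The \emph{graph} of the chain is the union of its paths.

\begin{lemma}\label{chain}
For every sequence $R_1,R_2,\dots$ and every $h$, there is an integer $k$ such that the graph of every chain of length $k$ has a $K_h$ minor.
\end{lemma}

\begin{proof}
Suppose not. Up to isomorphism there are finitely many chains of each length, and removing the paths $P_{ik}$ from a chain of length $k$ leaves a chain of length $k-1$. By K\H{o}nig's Infinity Lemma, there is an infinite chain whose graph has no $K_h$ minor. By the second condition, for each vertex there are only finitely many $i$ such that it lies on a path $P_{ij}$.

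We construct distinct vertices $b_1,\dots,b_h$ and infinite sets of positive integers $J_1\supseteq\dots\supseteq J_h$. For each $a$, we also construct paths $Q_{aj}$ of positive length from $b_a$ to $v_j$, for $j\in J_a$, which pairwise meet only in $b_a$.

Let $J_0$ be the set of all positive integers, and suppose that the construction is done up to $a-1$. Choose $i$ such that no path $P_{ij}$ contains any of $b_1,\dots,b_{a-1}$. Consider the triples $(b,m,J)$ such that $J\subseteq J_{a-1}$ is an infinite set of integers greater than $i$ and, for all $j\in J$, the path $P_{ij}$ has a subpath of length $m$ from $b$ to $v_j$. There is such a triple with $b=v_i$, because the paths $P_{ij}$ have length at most $R_i$. Take one with $m$ minimum, set $b_a=b$, and call these subpaths $Q_{aj}$. Then $m\ge1$, as the $v_j$ are distinct. By the minimality of $m$, every vertex other than $b_a$ lies on finitely many of the $Q_{aj}$. Hence we can greedily choose an infinite set $J_a\subseteq J$ for which these paths pairwise meet only in $b_a$.

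For $j\in J_h$, let $Y_j=\bigcup_{a=1}^h (Q_{aj}-b_a)$. This graph is finite and connected, and it contains a neighbour of each $b_a$. Every vertex belongs to at most $h$ of the graphs $Y_j$. So we can choose $h$ of them which are pairwise disjoint and avoid $b_1,\dots,b_h$. This gives a $K_{h,h}$ minor and thus a $K_h$ minor, a contradiction.
\end{proof}

\begin{lemma}\label{paths}
For every integer $d\ge1$ and every $\eps>0$, there is an integer $\rho$ with the following property. If $\nabla_\rho(G)\le d$, then $G$ has a set $F$ of at most $\eps|E(G)|$ edges such that $G\setminus F$ has no path on $\rho$ vertices.
\end{lemma}

\begin{proof}
Let $R_i$ be given by Lemma~\ref{radius} for $\eta=\eps2^{-i}$, and let $k$ be given by Lemma~\ref{chain} for this sequence and $h=2d+2$. Set $N=k^2(1+\max_{i\le k}R_i)$ and $\rho=(N+1)^k$. A chain of length $k$ has at most $N$ vertices, and $K_h$ has density greater than $d$. As $\nabla_N(G)\le d$, the graph $G$ contains no chain of length $k$.

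We proceed in $k$ rounds, during which some edges are put in $F$ and some vertices are \emph{retired}. In round $i$, let $G_i$ be obtained from $G$ by deleting the edges already in $F$ and the vertices already retired. Apply Lemma~\ref{radius} to $G_i$ with $\eta=\eps2^{-i}$, and put in $F$ the edges joining different parts. The subgraphs of $G_i$ induced by the parts are the \emph{$i$-pieces}. In each $i$-piece $X$, choose a vertex $v(X)$ whose distance in $X$ to every vertex is at most $R_i$.

Since pieces are connected, each $i$-piece $X_i$ determines a sequence $X_1\supseteq\dots\supseteq X_i$ in which $X_a$ is an $a$-piece. For each $a\le i$, choose a path of length at most $R_a$ in $X_a$ from $v(X_a)$ to $v(X_i)$. Retire the vertices of $X_i$ which lie on these $i$ paths. There are at most $N$ of them. Once this is done for all $i$-pieces, the round is over.

At the end, $|F|\le\eps|E(G)|$. Suppose that there is a $k$-piece, with sequence $X_1\supseteq\dots\supseteq X_k$. Let $P_{ij}$ be the path chosen from $v(X_i)$ to $v(X_j)$. If $j<i'$, then $P_{i'j'}$ lies in $X_{j+1}$, which consists of vertices of $X_j$ that were not retired in round $j$. So $P_{i'j'}$ avoids $P_{ij}$. These paths form a chain of length $k$, which is impossible. Hence there is no $k$-piece.

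We show by downward induction on $i$ that a path of $G\setminus F$ contained in an $i$-piece has fewer than $(N+1)^{k-i}$ vertices. There is nothing to prove for $i=k$. For $i<k$, such a path has at most $N$ vertices retired in round $i$. Their removal leaves at most $N+1$ subpaths, each inside an $(i+1)$-piece. So the path has at most $N+(N+1)\bigl((N+1)^{k-i-1}-1\bigr)$ vertices, as required. Every path of $G\setminus F$ lies in a $1$-piece, and the lemma follows.
\end{proof}

\subsection{Deleting few edges}

A minor-closed class is \emph{proper} if some graph does not belong to it.

\begin{theorem}\label{removal}
For every proper minor-closed class $\mathcal C$ and every $\eps>0$, there is an integer $C$ such that the following holds for all $r\ge1$. Let $G$ be a $(C,r)$-thin graph whose connected subgraphs on at most $Cr$ vertices belong to $\mathcal C$. Then $G$ has a set $F$ of at most $\eps|V(G)|$ edges such that every component of $G\setminus F$ belongs to $\mathcal C$.
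\end{theorem}

\begin{proof}
Choose $h\ge3$ with $K_h\notin\mathcal C$. Let $d$ and $C_1$ be the constants of Lemma~\ref{dense}, and let $\rho$ be given by Lemma~\ref{paths} for $d$ and $\eps/d$. By the theorem of Robertson and Seymour~\cite{RoSe}, $\mathcal C$ is defined by finitely many excluded minors. Let $\mu$ be the largest value of $2|E(M)|+|V(M)|$ over these graphs $M$. Set
\[
C=\max\{(2\rho+2)C_1,\ 43\rho,\ \mu\rho\}.
\]

Suppose that $G$ has a depth-$\rho$ minor $H$ of density at least $d$. We have $\nabla_{14r}(H)\le\nabla_{43\rho r}(G)<2^r$. So by Lemma~\ref{dense}, $H$ contains a subdivision of $K_h$ with at most $C_1r$ edges. For each of these edges, join the centres of the two corresponding contracted subgraphs by a path of length at most $2\rho+1$ which passes once from one to the other. The union of these paths is a connected subgraph of $G$ on at most $Cr$ vertices with a $K_h$ minor, a contradiction.

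Hence $\nabla_\rho(G)\le d$, and in particular $|E(G)|\le d|V(G)|$. By Lemma~\ref{paths}, there is a set $F$ of at most $\eps|V(G)|$ edges such that $G\setminus F$ has no path on $\rho$ vertices.

Suppose that a component $K$ of $G\setminus F$ contains an excluded minor $M$. Fix a vertex in each branch set, and an edge of $K$ representing each edge of $M$. Inside each branch set, join the fixed vertex to the ends of the chosen edges by paths. Then join one fixed vertex to all the others by paths in $K$. We have used at most $\mu$ paths, each with fewer than $\rho$ vertices. So $G$ has a connected subgraph on at most $C$ vertices with $M$ as a minor, a contradiction.
\end{proof}

Let us note a by-product. Montgomery~\cite{Mon} proved that an average degree exceeding by $\eps$ the one which forces a $K_h$ minor forces such a minor on $O_{h,\eps}(\log n)$ vertices. Apply Theorem~\ref{removal} to the class of graphs with no $K_h$ minor. It shows that $\log n$ may be replaced by $\log t$ in graphs with no $K_t$ minor, and by a constant in any class of subexponential expansion.

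\section{Graphs with locally few crossings}\label{sec:cross}

A list assignment $L$ of $G$ is \emph{ample} if
\begin{itemize}
\item[-] $L$ is a $5$-list assignment, or
\item[-] $L$ is a $4$-list assignment and $G$ is triangle-free, or
\item[-] $L$ is a $3$-list assignment and $G$ has girth at least five.
\end{itemize}
The graph $G$ is \emph{$L$-critical} if it has no $L$-colouring while all its proper subgraphs have one. Such a graph is connected, and each of its vertices $v$ has degree at least $|L(v)|$.

\begin{theorem}[Postle and Thomas~\cite{PoTh}]\label{PT}
There is a constant $\beta\ge1$ such that $|V(G)|\le\beta\eg(G)$ whenever $G$ is $L$-critical for an ample list assignment $L$.
\end{theorem}

We show that in a thin graph only the genus of the small subgraphs matters.

\begin{theorem}\label{genus}
For every integer $\gamma\ge0$, there is an integer $C\ge\beta\gamma$ such that the following holds for all $r\ge1$. Let $G$ be a $(C,r)$-thin graph whose connected subgraphs on at most $Cr$ vertices have Euler genus at most $\gamma$, and let $L$ be an ample list assignment of $G$. If $G$ is not $L$-colourable, then it has a connected subgraph on at most $\beta\gamma$ vertices which is not $L$-colourable.
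\end{theorem}

\begin{proof}
Let $C$ be given by Theorem~\ref{removal} for the class of graphs of Euler genus at most $\gamma$ and for $\eps=1/(2\beta(\gamma+2))$. Increasing $C$ only strengthens the hypotheses, so we may assume that $C\ge2\beta\gamma$. Passing to a subgraph, we may also assume that $G$ is $L$-critical. Set $n=|V(G)|$.

Let $F$ be the set given by Theorem~\ref{removal}. As $G$ is connected, $G\setminus F$ has at most $|F|+1$ components, each of Euler genus at most $\gamma$. So $\eg(G)\le\gamma(|F|+1)+2|F|$. By Theorem~\ref{PT},
\[
n\le\beta\gamma+\beta(\gamma+2)\eps n=\beta\gamma+n/2 .
\]
Hence $n\le2\beta\gamma\le Cr$. Thus $G$ itself has Euler genus at most $\gamma$, and Theorem~\ref{PT} gives $n\le\beta\gamma$.
\end{proof}

\begin{corollary}\label{cross}
For every $k\ge1$, there is an integer $C$ such that the following holds for all $r\ge1$. If $G$ is $(C,r)$-thin and its connected subgraphs on at most $Cr$ vertices have crossing number at most $k$, then $\chi(G)\le f(k)$ and $\ch(G)\le g(k)$. In particular, if $k=2$, then $G$ is $5$-choosable.
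\end{corollary}

\begin{proof}
Since $\cro(K_5)=1$, we have $g(k)\ge f(k)\ge5$. Apply Theorem~\ref{genus} with $\gamma=2k$, either to a $g(k)$-list assignment or to identical lists of size $f(k)$. Every connected subgraph on at most $\beta\gamma$ vertices has crossing number at most $k$, and so it can be coloured from these lists. The last assertion uses $g(2)=5$, proved in~\cite{CaHa,DLS}.
\end{proof}

The other theorem of~\cite{CaHa} becomes local in the same way, with $\gamma=2$: a thin graph is $5$-choosable if each of its small connected subgraphs can be made planar by deleting at most one edge.

For drawings, no hypothesis on minors is needed. There is a constant $R$ such that $G$ is $5$-choosable whenever it has a drawing in which, for every vertex $v$, at most two crossings involve an edge with an end at distance at most $R$ from $v$. Indeed, every edge is then crossed at most twice. Such graphs have linear expansion~\cite{Woo}, so they are all $(C,r)$-thin for one value of $r$, and we may take $R=Cr$.

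\section{Graphs with no small Kuratowski minor}\label{sec:main}

\subsection{Preliminaries}

Graphs with no $K_5$ minor, or with no $K_{3,3}$ minor, have unbounded genus, so Theorem~\ref{genus} does not apply to them. We use Wagner's description of these graphs. Let $V_8$ be the $8$-cycle together with its four long diagonals. We call $V_8$ and $K_5$ the \emph{exceptional} graphs. Both have Euler genus $1$ and maximum degree at most $4$.

\begin{theorem}[Wagner~\cite{Wag1,Wag2}]\label{wagner}
Let $H$ be $K_5$ or $K_{3,3}$. Every graph on at least four vertices with no $H$ minor is a spanning subgraph of a graph having a tree-decomposition with the following properties.
\begin{itemize}
\item[-] Each bag induces an exceptional graph or a plane triangulation with no separating triangle, and no bag contains another.
\item[-] Adjacent bags meet in a clique on two or three vertices, and on two vertices if one of them is exceptional.
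\end{itemize}
\end{theorem}

This is the usual statement, with the triangulations cut further along their separating triangles.

\begin{lemma}\label{extend}
Let $X$ be a clique on at most three vertices in a planar graph $G$, let $L$ be a $5$-list assignment, and let $\phi$ assign arbitrary colours, possibly equal, to the vertices of $X$. Then $G-X$ has an $L$-colouring in which no vertex receives the colour of one of its neighbours in $X$.
\end{lemma}

\begin{proof}
When the colours on $X$ are distinct, this is a well-known consequence of Thomassen's theorem~\cite{Tho94} (see~\cite{Skr}). In general, give the vertices of $X$ distinct new colours. For each $u\notin X$, remove from $L(u)$ the old colours of the neighbours of $u$ in $X$, and add their new colours. The lists still have size at least $5$. An extension of the new colouring uses no new colour outside $X$, so it is as required.
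\end{proof}

\begin{lemma}\label{sum}
Let $H$ be $K_5$ or $K_{3,3}$, and let $G$ be $L$-critical for a $5$-list assignment $L$. If $F\subseteq E(G)$ and $G\setminus F$ has no $H$ minor, then $\eg(G)\le58|F|$.
\end{lemma}

\begin{proof}
Let $\hat G$ be the supergraph of $G\setminus F$ given by Theorem~\ref{wagner}, with tree $T$ and bags $B_x$ for $x\in V(T)$. Let $S$ be the set of ends of the edges of $F$. All edges of $G$ at a vertex outside $S$ belong to $\hat G$, so such a vertex has degree at least $5$ in $\hat G$.

The \emph{attachments} of a node $x$ are the intersections of $B_x$ with the adjacent bags. A vertex of $B_x$ is \emph{private} if it lies in no attachment, and hence in no other bag. A node is \emph{special} if its bag has a private vertex in $S$. There are at most $|S|$ special nodes.

\begin{claim}\label{special}
A node with at most one distinct attachment is special. So is a node of degree two whose bag is exceptional.
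\end{claim}
\begin{proof}
In both cases, if the bag is exceptional, then its attachments cover at most four vertices. So it has a private vertex. This vertex has degree at most $4$ in $\hat G$, and therefore belongs to $S$.

Suppose now that $B_x$ induces a planar graph, and let $X$ be its only attachment, or the empty set if it has none. The set $Y=B_x\setminus X$ of private vertices is not empty. Since $G$ is critical, $G-Y$ has an $L$-colouring. If $Y\cap S=\emptyset$, then all edges of $G$ incident with $Y$ lie in $\hat G[B_x]$. So the colouring extends to $G$ by Lemma~\ref{extend}, a contradiction.
\end{proof}

\emph{Mark} the special nodes and the nodes of degree at least three. By Claim~\ref{special}, all nodes of degree at most one are special. Hence at most $2|S|$ nodes are marked. The unmarked nodes have degree two, and they form at most $2|S|$ paths in $T$.

\begin{claim}\label{planarpath}
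The bags of each of these paths together induce a planar subgraph of $\hat G$.
\end{claim}
\begin{proof}
Let $B_1,\dots,B_m$ be these bags in order, and let $X_{i-1}$ and $X_i$ be the attachments of $B_i$. By Claim~\ref{special}, $X_{i-1}\ne X_i$, and $B_i$ induces a triangulation with no separating triangle. In it, every triangle bounds a face and every edge lies on two faces. So there are distinct faces $f_i$ and $f'_i$ whose boundaries contain $X_{i-1}$ and $X_i$ respectively.

We show by induction that $\hat G[B_1\cup\dots\cup B_i]$ has a plane embedding with $f'_i$ as a face. This is clear for $i=1$. For $i>1$, take the previous embedding with $f'_{i-1}$ as its outer face, and glue it along $X_{i-1}$ into the face $f_i$.
\end{proof}

Thus $\hat G$ is obtained from the disjoint union of at most $4|S|$ graphs, each planar or exceptional, by at most $4|S|$ gluings. Each gluing identifies at most three pairs of vertices. Identifying two vertices amounts to adding an edge and contracting it, so it raises the Euler genus by at most $2$. Hence $\eg(\hat G)\le4|S|+24|S|\le56|F|$. Adding the edges of $F$ gives $\eg(G)\le58|F|$.
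\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all $r\ge1$ and for $H\in\{K_5,K_{3,3}\}$. If $G$ is $(C,r)$-thin and no subgraph of $G$ on at most $Cr$ vertices has an $H$ minor, then $\ch(G)\le5$.
\end{theorem}

\begin{proof}
Set $\eps=1/(60\beta)$. Let $C$ be the larger of the two constants given by Theorem~\ref{removal} for $\eps$ and the classes of graphs with no $K_5$ minor and with no $K_{3,3}$ minor.

Suppose that $G$ is a counter-example. Passing to a subgraph, we may assume that $G$ is $L$-critical for a $5$-list assignment $L$. By Theorem~\ref{removal}, and since $H$ is connected, there is a set $F$ of at most $\eps|V(G)|$ edges such that $G\setminus F$ has no $H$ minor. Theorem~\ref{PT} and Lemma~\ref{sum} now give
\[
|V(G)|\le\beta\eg(G)\le58\beta|F|\le\tfrac{58}{60}|V(G)|,
\]
a contradiction.
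\end{proof}

\begin{corollary}\label{log}
Let $G$ be a graph which is not $5$-choosable, and let $m$ be the least order of a subgraph of $G$ having both a $K_5$ minor and a $K_{3,3}$ minor.
\begin{enumerate}
\item[(a)] If $G$ has no $K_t$ minor, then $m=O(\log t)$. In particular, $m=O(\log|V(G)|)$ and $m=O(\log\cro(G))$.
\item[(b)] If $G$ belongs to a class of subexponential expansion, then $m$ is bounded by a constant depending only on the class.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $m\le2Cr$ whenever $G$ is $(C,r)$-thin. Graphs with no $K_t$ minor have density $O(t\log t)$ by a theorem of Mader~\cite{Mad}, so in (a) we may take $r=O(\log t)$. One can always choose $t=|V(G)|+1$. By Euler's formula, one can also choose $t=O(\sqrt{\eg(G)})$, and we have $\eg(G)\le 2\cro(G)$ and $\cro(G)\ge3$. In (b), $\nabla_{Cr}(G)\le2^{o(r)}$ throughout the class, so a single value of $r$ serves for all its members.
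\end{proof}

We finish with three examples showing that these results are sharp.

\begin{itemize}
\item For some fixed $\Delta$, there are arbitrarily large $\Delta$-regular graphs with $n$ vertices, chromatic number at least $6$ and girth $\Omega(\log n)$~\cite{LPS}. They have no $K_{n+1}$ minor, have crossing number at most $n^4$, and satisfy $\nabla_\rho\le\Delta^{\rho+1}$. So the logarithms in Corollary~\ref{log}(a) cannot be improved, and Corollary~\ref{log}(b) is false for exponential expansion.

\item Join both ends of an edge to all vertices of a long odd cycle. This graph has chromatic number $5$ and crossing number $1$, and deleting any vertex makes it planar. So five colours are needed in Theorem~\ref{main} even when all lists are equal, and Corollary~\ref{cross} is false for $k=0$.

\item Take a long cycle and replace every edge $uv$ but one by a copy of $K_6$ minus the edge $uv$. This graph has chromatic number $6$ and bounded treewidth. A subgraph which misses a vertex of the original cycle has no $K_6$ minor. So $K_5$ cannot be replaced by $K_6$ in Theorem~\ref{main}. We do not know whether it can be replaced by $K_6$ minus an edge.
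\end{itemize}

\begin{thebibliography}{99}

\bibitem{CaHa}
V. Campos and F. Havet.
5-choosability of graphs with 2 crossings.
arXiv:1105.2723, 2011.

\bibitem{CHW}
A. Czygrinow, M. Ha\'n\'ckowiak, and W. Wawrzyniak.
Fast distributed approximations in planar graphs.
In {\it Proc. DISC 2008}, LNCS 5218, 78--92, 2008.

\bibitem{DKM}
M. DeVos, K. Kawarabayashi, and B. Mohar.
Locally planar graphs are 5-choosable.
{\it J. Combin. Theory Ser. B}~98:1215--1232, 2008.

\bibitem{DiRe}
R. Diestel and C. Rempel.
Dense minors in graphs of large girth.
{\it Combinatorica}~25:111--116, 2005.

\bibitem{Dvo}
Z. Dvo\v{r}\'ak.
Baker game and polynomial-time approximation schemes.
In {\it Proc. SODA}, 2020.

\bibitem{DLM}
Z. Dvo\v{r}\'ak, B. Lidick\'y, and B. Mohar.
5-choosability of graphs with crossings far apart.
{\it J. Combin. Theory Ser. B}~123:54--96, 2017.

\bibitem{DLS}
Z. Dvo\v{r}\'ak, B. Lidick\'y, and R. \v{S}krekovski.
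Graphs with two crossings are 5-choosable.
{\it SIAM J. Discrete Math.}~25:1746--1753, 2011.

\bibitem{DvNo}
Z. Dvo\v{r}\'ak and S. Norin.
Strongly sublinear separators and polynomial expansion.
{\it SIAM J. Discrete Math.}~30:1095--1101, 2016.

\bibitem{EsNo}
L. Esperet and S. Norin.
Testability and local certification of monotone properties in minor-closed classes.
arXiv:2202.00543, 2022.

\bibitem{GKS}
M. Grohe, S. Kreutzer, and S. Siebertz.
Deciding first-order properties of nowhere dense graphs.
{\it J. ACM}~64(3), Article 17, 2017.

\bibitem{KoPy}
A. Kostochka and L. Pyber.
Small topological complete subgraphs of ``dense'' graphs.
{\it Combinatorica}~8:83--86, 1988.

\bibitem{KuOs}
D. K\"uhn and D. Osthus.
Minors in graphs of large girth.
{\it Random Structures Algorithms}~22:213--225, 2003.

\bibitem{LPS}
A. Lubotzky, R. Phillips, and P. Sarnak.
Ramanujan graphs.
{\it Combinatorica}~8:261--277, 1988.

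\bibitem{Mad}
W. Mader.
Homomorphies\"atze f\"ur Graphen.
{\it Math. Ann.}~178:154--168, 1968.

\bibitem{Mon}
R. Montgomery.
Logarithmically small minors and topological minors.
{\it J. London Math. Soc.}~91:71--88, 2015.

\bibitem{MPT}
B. Moore, L. Postle, and L. Turner.
Local Hadwiger's Conjecture.
{\it J. Combin. Theory Ser. B}~162, 2023.

\bibitem{OOW}
P. Ossona de Mendez, S. Oum, and D. R. Wood.
Defective colouring of graphs excluding a subgraph or minor.
{\it Combinatorica}~39:377--410, 2019.

\bibitem{PoTh}
L. Postle and R. Thomas.
Hyperbolic families and coloring graphs on surfaces.
{\it Trans. Amer. Math. Soc. Ser. B}~5:167--221, 2018.

\bibitem{RoSe}
N. Robertson and P. D. Seymour.
Graph minors. XX. Wagner's conjecture.
{\it J. Combin. Theory Ser. B}~92:325--357, 2004.

\bibitem{Skr}
R. \v{S}krekovski.
Choosability of $K_5$-minor-free graphs.
{\it Discrete Math.}~190:223--226, 1998.

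\bibitem{Tho93}
C. Thomassen.
Five-coloring maps on surfaces.
{\it J. Combin. Theory Ser. B}~59:89--105, 1993.

\bibitem{Tho94}
C. Thomassen.
Every planar graph is 5-choosable.
{\it J. Combin. Theory Ser. B}~62:180--181, 1994.

\bibitem{Wag1}
K. Wagner.
\"Uber eine Eigenschaft der ebenen Komplexe.
{\it Math. Ann.}~114:570--590, 1937.

\bibitem{Wag2}
K. Wagner.
\"Uber eine Erweiterung eines Satzes von Kuratowski.
{\it Deutsche Math.}~2:280--285, 1937.

\bibitem{Woo}
D. R. Wood.
Expansion of gap-planar graphs.
arXiv:2509.03121, 2025.

\end{thebibliography}

\end{document}
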